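\documentclass{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheoremstyle{slanted}{6pt}{6pt}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{upright}{6pt}{6pt}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}\thmnote{ (#3)}}
\newtheoremstyle{numbered}{6pt}{6pt}{\upshape}{}{\upshape}{}{0pt}
  {\thmnumber{(#2) }}
\theoremstyle{slanted}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{upright}
\newtheorem{stp}[thm]{Setup}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\theoremstyle{numbered}
\newtheorem{ipg}[thm]{}

\newcommand{\pg}[1]{\textup{(\ref{#1})}}
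\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cdh}{\mathrm{cdh}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\renewcommand{\mod}{\mathsf{mod}\,}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Fil}{Fil}
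\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{K-groups and one-cycles for log terminal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Chow group; compound Du Val singularity; Grothendieck group;
klt singularity; motivic cohomology; rational singularity}
\subjclass[2020]{13D15, 14B05, 14C15, 14E30, 19E15}

\begin{abstract}
  Let $R$ be a complete local ring of klt type whose residue field is
  algebraically closed of characteristic zero. We prove that the Chow
  group of one-cycles of $R$ is finite, in every dimension
  $d\geqslant2$. For complex threefold singularities we deduce that
  $\K_0(\mod R)$ is finitely generated, we compute it up to an
  extension, and we settle two conjectures of Steele. By the recently
  announced proof of Bloch's conjecture, the computation extends to all
  rational threefold singularities. If the singularity is isolated, we
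  also express all the groups $\K_n(\mod R)_\QQ$ in terms of the
  homotopy $\K$-theory of $R$ and the $\K$-theory of $\CC$.
\end{abstract}

\maketitle

\section{Introduction}

In this introduction $R$ is a complete normal local domain of dimension
$d\geqslant 2$ whose residue field is algebraically closed of
characteristic zero. Our subject is the $\mathrm{G}$-theory of $R$, that
is, the Quillen $\K$-groups of the category $\mod R$ of finitely
generated modules. For $d=2$ one has $\K_0(\mod R)\cong\ZZ\oplus\Cl(R)$,
and the size of this group is governed by a classical result.

\begin{thm*}[{Lipman \cite[thm.~17.4]{Lipman}}]
  Let $d=2$. The class group $\Cl(R)=\CH_1(R)$ is finite if and only if
  $R$ has a rational singularity.
\end{thm*}

For $d\geqslant3$ one meets cycles of codimension at least two, and most
known computations rest on representation theory. For rings of finite
Cohen--Macaulay type, Yoshino \cite{Yoshino} obtained $\K_0(\mod R)$
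from the Auslander--Reiten sequences, Holm \cite{Holm} obtained
$\K_1(\mod R)$ when the Auslander--Reiten matrix is injective, and
Navkal \cite{Navkal} placed all the groups in a long exact sequence.
Flores \cite{Flores} treated rings with a cluster tilting module, and
Dao, Iyama, Takahashi, and Vial \cite{DITV} derived finiteness
properties of $\K_0(\mod R)$ from a noncommutative resolution. These
methods need an endomorphism ring of finite global dimension, and they
leave open even the compound Du Val singularities. For these, Steele
\cite{Steele} conjectured that $\K_0(\mod R)\cong\ZZ\oplus\Cl(R)$. This
is known in type $cA_n$, see \cite{KPS,Steele}, and in some further
cases, such as isolated singularities with a noncommutative crepant
resolution \cite{Steele}.

In this paper we replace the hypotheses from representation theory by a
geometric one. Our main result, Theorem~\pg{thm:A}, is that in every
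dimension
\[
  R \text{ of klt type}\quad\Longrightarrow\quad
  \CH_1(R)\text{ is finite.}
\]
It is a local counterpart of the triviality of zero-cycles on Fano
varieties. The singularity is not assumed to be isolated, graded, or
algebraizable.

For a complex threefold singularity of klt type with punctured spectrum
$U$, we go on to show that $\K_0(\mod R)$ is finitely generated and sits
in an exact sequence
\[
  0\longrightarrow \Hom(\Pic(U)_\tors,\QQ/\ZZ)\longrightarrow
  \K_0(\mod R)\longrightarrow \ZZ\oplus\Cl(R)\longrightarrow 0\;.
\]
Steele's conjecture is a special case. We also show that Bloch's
conjecture on surfaces, of which a proof has been announced in
\cite{OpenAI}, implies finite generation and a similar formula for
\emph{all} rational threefold singularities. Finally, for an isolated
singularity we prove that the Cartan map
$\KH_*(R)_\QQ\to\K_*(\mod R)_\QQ$ is injective, and that its cokernel is
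a free $\K_*(\CC)_\QQ$-module whose rank is twice that of $\Cl(R)$.

The idea behind the main result is to move a multiple of each one-cycle
into the motivic \emph{cohomology} of $R$. We start on a resolution and
descend along the steps of a minimal model program. Once the class lives
on $\Spec R$, a vanishing theorem for differential forms lifts it to
$\K_0(R)=\ZZ$, where it has to be zero.

Section~\ref{sec:main} contains the precise statements.
Sections~\ref{sec:motivic} (on motivic cohomology), \ref{sec:arcs} (on
moving one-cycles), \ref{sec:rational} (on rational singularities), and
\ref{sec:mmp} (on the minimal model program) supply the tools for the
proof of the main result, which is given in Section~\ref{sec:proof}.
Sections~\ref{sec:three} and \ref{sec:higher} treat dimension three. The
examples in Section~\ref{sec:examples} show the limits of the theorems.

Several ingredients have precedents. Descent for blow-ups was applied to
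cycles on singular varieties by Krishna and Srinivas
\cite{KS,Krishna}. The comparison of $\K$ with $\KH$ by differential
forms is due to Corti\~nas, Haesemeyer, Schlichting, and Weibel
\cite{CHSW,CHW}; we use its motivic form, due to Elmanto and Morrow
\cite{EM}. Following an invariant through a minimal model program is the
method of de Fernex, Koll\'ar, and Xu \cite{dFKX} and, for zero-cycles
over Laurent series fields, of Tian \cite{Tian}. The auxiliary
Section~\ref{sec:mmp} is close in subject to work of Burke, Popa, and
Shen \cite{BPS}, who use motivic cohomology in top degrees to study the
lowest negative $\K$-groups of varieties of klt type.

\section{Formulation of the Main Theorems}
\label{sec:main}

\begin{stp}
  \label{stp}
  We fix an algebraically closed field $k$ of characteristic zero and a
  complete noetherian normal local $k$-algebra $(R,\m)$ of dimension
  $d\geqslant2$ with residue field $k$. Let $x$ be the closed point of
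  $X=\Spec R$, and put $U=X\smallsetminus\{x\}$.

  A \emph{resolution} is a projective birational morphism from a regular
  integral scheme. By Hironaka's theorem there is a resolution
  $f\colon W\to X$ such that $E=f^{-1}(x)_\red$ is a divisor and the
  exceptional locus $F\supseteq E$ is a divisor with simple normal
  crossings (snc). Put $Z=f(F)$. Then $\dim Z\leqslant d-2$ and
  $F=f^{-1}(Z)_\red$. The components of $E$ are denoted by
  $E_1,\ldots,E_s$.

  The ring $R$ has \emph{rational singularities} if $H^i(W,\cO_W)=0$ for
  $i>0$. A normal scheme $Y$ is of \emph{klt type} if $(Y,\Delta)$ is
  Kawamata log terminal for some effective $\QQ$-divisor $\Delta$. We
  use the basic theory of pairs from \cite{KM,Kollar}; the vanishing
  theorems that it requires hold for excellent $\QQ$-schemes by
  \cite{Murayama}. In particular, rings of klt type have rational
  singularities.
\end{stp}

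Recall that $\CH_1(R)$ is the free abelian group on the primes
$\mathfrak p$ with $\dim R/\mathfrak p=1$, modulo the divisors of
rational functions on two-dimensional integral closed subschemes of $X$.

\begin{thm}
  \label{thm:A}
  If $R$ is of klt type, then $\CH_1(R)$ is a finite group.
\end{thm}

\begin{ipg}
  \label{bloch}
  \emph{Bloch's conjecture} is the statement that for every smooth
  connected complex projective surface $S$ with $H^2(S,\cO_S)=0$, the
  Albanese map $\CH_0(S)_{\deg 0}\to\Alb(S)$ is bijective. It is the
  main theorem of the preprint \cite{OpenAI}. We list it as a hypothesis
  where it is used. It is not needed for rings of klt type.
\end{ipg}

\begin{thm}
  \label{thm:B}
  Let $k=\CC$ and $d=3$. Assume that $R$ is of klt type, or that $R$ has
  rational singularities and that \pg{bloch} holds. Then $\K_0(\mod R)$
  is finitely generated, the sequence
  \[
    0\longrightarrow\CH_1(R)\longrightarrow\K_0(\mod R)
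    \xrightarrow{\ (\mathrm{rank},\,c_1)\ }\ZZ\oplus\Cl(R)
    \longrightarrow0
  \]
  is exact, and
  \[
    \CH_1(R)\cong\Hom\big(\Pic(U)_\tors/\Pic(W)_\tors,\ \QQ/\ZZ\big)\;.
  \]
  If $R$ is of klt type, then $\Pic(W)_\tors=0$.
\end{thm}

We write $\Dsg(Y)$ for the singularity category of a scheme $Y$.

\begin{cor}
  \label{cor:Steele}
  The following assertions hold over $\CC$.
  \begin{enumerate}
  \item[\textup{(a)}] If $R$ is a three-dimensional complete
    intersection with rational singularities, for example a compound Du
    Val singularity, then $\K_0(\mod R)\cong\ZZ\oplus\Cl(R)$ and
    $\K_0(\Dsg(X))\cong\Cl(R)$.
  \item[\textup{(b)}] Let $Y$ be a normal $\QQ$-factorial excellent
    threefold with an ample line bundle. Assume that its singular locus
    consists of finitely many closed points, whose completed local rings
    are compound Du Val. Then $\K_0(\Dsg(Y))=0$.
  \end{enumerate}
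\end{cor}

Part (b) applies to the minimal models of Gorenstein rational threefold
singularities. The corollary therefore proves the conjectures in
\cite[\S1.5]{Steele}, for complete local rings, and in
\cite[\S1.1]{Steele}.

As $\mathrm{G}$-theory is homotopy invariant, the Cartan map
$\K_*(R)\to\K_*(\mod R)$ factors through Weibel's homotopy $\K$-theory
$\KH_*(R)$.

\begin{thm}
  \label{thm:C}
  Let $R$ be as in Theorem~\pg{thm:B}, assume that $U$ is regular, and
  let $\rho$ be the rank of $\Cl(R)$. The Cartan map is the inclusion of
  the first summand in a decomposition of graded
  $\K_*(\CC)_\QQ$-modules
  \[
    \K_*(\mod R)_\QQ\;\cong\;\KH_*(R)_\QQ\oplus\K_*(\CC)_\QQ^{\,\rho}
    \oplus\K_{*-1}(\CC)_\QQ^{\,\rho}\;.
  \]
  Moreover, $\KH_0(R)=\ZZ$, and there is an exact sequence
  \[
    0\longrightarrow R^*\longrightarrow\KH_1(R)\longrightarrow
    H^1\big(W_0,\Omega^1_{W_0/\CC}(\log E)(-E)\big)\longrightarrow0\;.
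  \]
  Here $W_0$ is a resolution of an algebraic local ring with completion
  $R$, whose exceptional locus is the snc divisor $E$ over the closed
  point.
\end{thm}

\section{Motivic Cohomology}
\label{sec:motivic}

An abelian group is called \emph{bounded} if it is killed by a positive
integer. Bounded groups are closed under subgroups, quotients, and
extensions.

\begin{ipg}
  \label{facts}
  For a noetherian $\QQ$-scheme $Y$ of finite dimension, let
  $H^{p,q}(Y)$ be the $\mathbb{A}^1$-invariant (or cdh) motivic
  cohomology with integer coefficients, in degree $p$ and weight $q$.
  These groups form a bigraded ring, which is contravariant in $Y$ and
  depends only on $Y_\red$. We use the following standard properties;
  see \cite{CD15} and \cite{EM}.
  \begin{enumerate}
  \item[(a)] If $g\colon V\to V'$ is proper and is an isomorphism
    outside a closed subset $T\subseteq V'$, and $D=g^{-1}(T)$, then
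    there is a long exact sequence
    \[
      \cdots\to H^{p-1,q}(D)\to H^{p,q}(V')\to
      H^{p,q}(V)\oplus H^{p,q}(T)\to H^{p,q}(D)\to\cdots.
    \]
  \item[(b)] One has $H^{p,q}(Y)=0$ for $p>q+\dim Y$.
  \item[(c)] If $Y$ is regular, then $H^{2q,q}(Y)=\CH^q(Y)$. If moreover
    $\dim Y=n$ and $r\geqslant0$, then the coniveau spectral sequence
    gives
    \[
      H^{2n+r,n+r}(Y)=\Coker\Big(
      \bigoplus_{y\in Y^{(n-1)}}\K^{\mathrm M}_{r+1}(\kappa(y))\to
      \bigoplus_{y\in Y^{(n)}}\K^{\mathrm M}_{r}(\kappa(y))\Big).
    \]
  \item[(d)] The groups $H^{p,q}_S(Y)$ with support in a closed subset
    satisfy Zariski excision, and the product of classes supported in
    $S$ and $S'$ is supported in $S\cap S'$. A line bundle with a
    trivialization outside $S$ has a functorial first Chern class in
    $H^{2,1}_S(Y)$.
  \end{enumerate}
\end{ipg}

\begin{dfn}
  Let $Y$ be an integral scheme of dimension $n$ which is projective
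  over $R$. All its closed points lie over $x$ and have codimension $n$.
  We call $Y$ \emph{vertical} if it maps to $x$, and \emph{horizontal}
  otherwise. An \emph{arc} is a horizontal integral closed subscheme of
  dimension one; it is finite over $R$ and hence local. For
  $r\geqslant0$ we put
  \[
    A_r(Y)=H^{2n+r,n+r}(Y)\;.
  \]
\end{dfn}

\begin{ipg}
  \label{dvr}
  Let $(O,\n)$ be a regular local ring of positive dimension, and let
  $0\neq a\in O$. Then $a$ stays nonzero in some quotient of $O$ which
  is a discrete valuation ring. Indeed, if $\dim O\geqslant2$, then
  $\n\smallsetminus\n^2$ contains infinitely many non-associate prime
  elements. Divide by one that is not a factor of $a$, and continue.
\end{ipg}

\begin{lem}
  \label{lem:regular}
  Let $Y$ be regular, integral, and projective over $R$. If $Y$ is
  vertical, then the product map
  $\CH_0(Y)\otimes\K^{\mathrm M}_r(k)\to A_r(Y)$ is surjective. If $Y$
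  is horizontal, then $A_r(Y)=0$.
\end{lem}

\begin{proof}
  The first claim is immediate from \pg{facts}(c). If $Y$ is horizontal,
  then every closed point lies on a regular arc by \pg{dvr}, and the
  residue map of a discrete valuation ring is surjective.
\end{proof}

We also need the motivic cohomology that belongs to $\K$ instead of
$\KH$. Differential forms are taken over $\QQ$ unless another base is
indicated.

\begin{thm}[{Elmanto and Morrow \cite[thm.~1.1 and \S\S1.1, 1.2, 1.5]{EM}}]
  \label{thm:EM}
  For noetherian $\QQ$-schemes $Y$ of finite dimension there is a
  natural complete filtration $\Fil^j\K(Y)$, $j\geqslant0$, whose graded
  pieces $\ZZ(j)^\mot(Y)[2j]$ commute with filtered colimits of rings
  and have the following properties.
  \begin{enumerate}
  \item[\textup{(a)}] The complex $\ZZ(j)^\mot(Y)$ has no cohomology in
    degrees $>j+\dim Y$.
  \item[\textup{(b)}] If $\ZZ(j)^{\mathbb A}(Y)$ is the complex which
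    computes $H^{*,j}(Y)$, there is a fibre sequence
    \[
      \ZZ(j)^\mot(Y)\longrightarrow\ZZ(j)^{\mathbb A}(Y)
      \longrightarrow C_j(Y)[-1]\;,
    \]
    where $C_j(Y)$ is the cone of
    $\RG(Y,L\Omega^{<j})\to\RG_\cdh(Y,\Omega^{<j})$. These sequences are
    the graded pieces of the fibre sequence of $\K(Y)\to\KH(Y)$.
  \item[\textup{(c)}] If $Y$ is regular, then $C_j(Y)=0$. For smooth
    varieties the filtration is the classical motivic filtration.
  \end{enumerate}
\end{thm}

\begin{lem}
  \label{lem:RR}
  Let $Y$ be regular and projective over $R$, and let $j\geqslant1$. If
  $\xi\in\pi_0\Fil^j\K(Y)$ maps to zero in $\K_0(Y)$, then its image in
  $H^{2j,j}(Y)$ is killed by $(j-1)!$.
\end{lem}

\begin{proof}
  By Jouanolou's trick we may replace $Y$ by a regular affine scheme,
  and then by Popescu's theorem by a smooth affine $\QQ$-variety. Now
  the motivic filtration on $\K_0$ is the filtration by codimension of
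  support \cite{Levine}, and the image of $\xi$ lies in the kernel of
  the cycle map $\CH^j(Y)\to\gr^j\K_0(Y)$. That kernel is killed by
  $(j-1)!$; see \cite[ex.~15.3.6]{Fulton}.
\end{proof}

\section{One-Cycles on a Resolution}
\label{sec:arcs}

An arc in $W$ is \emph{transversal} if its scheme-theoretic intersection
with $E$ is a reduced point. Such an arc is regular and meets exactly
one $E_i$. The following lemma is modelled on results over a discrete
valuation ring by Saito and Sato \cite{SS} and by Kerz, Esnault, and
Wittenberg \cite{KEW}. Its proof uses only that $W$ is regular,
integral, and projective over $R$, of dimension $d\geqslant2$, and that
its reduced closed fibre $E$ is an snc divisor.

\begin{lem}
  \label{lem:moving}
  The following assertions hold.
  \begin{enumerate}
  \item[\textup{(a)}] For every dense open subset $E^\circ\subseteq E$,
    the group $\CH_1(W)$ is generated by transversal arcs with closed
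    point in $E^\circ$.
  \item[\textup{(b)}] The map $\deg\colon\CH_1(W)\to\ZZ^s$ given by
    $z\mapsto(z\cdot E_i)_i$ is surjective, and it is bijective modulo
    every positive integer $n$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We first put a disjoint union $\Gamma$ of regular arcs on a surface.
  Let $\cI$ be its ideal sheaf and $S$ its set of closed points. For a
  sufficiently ample $\cL$, there is a finite-dimensional $k$-space of
  sections which generates $\cI\otimes\cL$ and embeds
  $E\smallsetminus S$. Let $\Sigma\supseteq\Gamma$ be cut out by $d-2$
  general members of this space. At $w\in S$ these are part of a regular
  system of parameters, since $\cI_w$ is generated by $d-1$ such
  parameters. Away from $S$ they meet all strata of $E$ transversally,
  by Bertini's theorem. Thus $\Sigma$ is a regular surface, and
  $\Sigma\cap E$ is a generically reduced curve with generic points in
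  $E^\circ$. If the arcs in $\Gamma$ are transversal, then
  $\Sigma\cap E_i$ is smooth also along $S$. Being a complete
  intersection of ample divisors in $E_i$, it is then irreducible.

  (a): A regular arc $\gamma$ is a Cartier divisor on such a surface
  $\Sigma$, and so it is linearly equivalent to a difference of very
  ample divisors. General such divisors are disjoint unions of
  transversal arcs with closed points in $E^\circ$.

  An arbitrary arc becomes regular after finitely many blow-ups of
  closed points, and we use induction on their number. The first blow-up
  $W_1\to W$ again has an snc closed fibre. By induction, the strict
  transform is equivalent to a combination of transversal arcs in $W_1$.
  These map isomorphically to regular arcs in $W$, which we have
  treated.

  Finally, let $C$ be a vertical curve. By \pg{dvr} it lies on a
  horizontal integral surface which is regular at the generic point of
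  $C$. Choose a rational function on this surface which has order one
  along $C$ and is a unit at the generic points of its other vertical
  curves. Its divisor shows that $C$ is equivalent to a combination of
  arcs.

  (b): Every smooth point of $E$ lies on a transversal arc, so $\deg$ is
  surjective. By (a), it remains to see that two transversal arcs
  $\gamma,\gamma'$ which meet the same $E_i$ agree in $\CH_1(W)/n$.
  Comparing both with a third one, we may assume that they are disjoint.
  Put them on a surface $\Sigma$ as above. The line bundle
  $\cO_\Sigma(\gamma-\gamma')$ has degree zero on every component of
  $\Sigma\cap E$. The Kummer sequence and proper base change show that
  these degrees give an injection
  \[
    \Pic(\Sigma)/n\hookrightarrow H^2_{\text{\'et}}(\Sigma,\mu_n)\cong
    H^2_{\text{\'et}}(\Sigma\cap E,\mu_n)\cong(\ZZ/n)^s\;.
  \]
  Hence $\gamma-\gamma'$ is divisible by $n$.
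\end{proof}

\begin{cor}
  \label{cor:criterion}
  If $f_*\CH_1(W)\subseteq\CH_1(R)$ is bounded, then $\CH_1(R)$ is
  finite.
\end{cor}

\begin{proof}
  A closed point of a fibre $f^{-1}(y)$ spreads out to a finite flat
  multisection over a dense open subset of $\overline{\{y\}}$. By
  noetherian induction there is thus an integer $N>0$ such that every
  fibre of $f$ carries a zero-cycle of degree $N$. Taking closures, we
  get $N\cdot\CH_1(R)\subseteq f_*\CH_1(W)$. So $\CH_1(R)$ is bounded.

  It now suffices to show that $\CH_1(X_1)/n$ is finite for every closed
  subset $X_1\subseteq X$ and every $n>0$. We use noetherian induction,
  and we may assume that $X_1$ is integral of dimension at least two.
  Take a resolution $W_1\to X_1$ with snc closed fibre; it is an
  isomorphism outside a proper closed subset $Z_1$. Then
  $\CH_1(W_1)\oplus\CH_1(Z_1)$ surjects onto $\CH_1(X_1)$, and
  Lemma~\pg{lem:moving}(b) applies to $W_1$.
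\end{proof}

\section{Rational Singularities}
\label{sec:rational}

In this section $R$ has rational singularities. As $R$ need not be
algebraizable, we get access to Hodge theory by approximation.

\begin{lem}
  \label{lem:approx}
  There exist a henselization $R'$ of a closed point on a
  $d$-dimensional $k$-variety with rational singularities, an ideal
  $\n\subseteq R'$ of finite colength, and a resolution
  $f'\colon W'\to X'=\Spec R'$ with the following properties.
  \begin{enumerate}
  \item[\textup{(a)}] The map $f'$ is an isomorphism outside a closed
    subset $Z'\subseteq X'$ of dimension at most $d-2$, and
    $F'=f'^{-1}(Z')_\red$ is an snc divisor.
  \item[\textup{(b)}] There are compatible $k$-isomorphisms
    $W\otimes R/\m^i\cong W'\otimes R'/\n^i$ for $i=1,2$. They match the
    line bundles, with their sections, that belong to the components of
    $F$ and $F'$.
  \end{enumerate}
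\end{lem}

\begin{proof}
  Write $R$ as a quotient of $P=k[[t_1,\ldots,t_N]]$, and embed $W$ in
  $\PP^M_P$, say with codimension $c$. By Popescu's theorem, $P$ is a
  filtered colimit of smooth $k[t]$-algebras $B$. For large $B$, the
  schemes $W$ and $Z$ and the line bundles and sections defining the
  components of $F$ descend to $B$. We may also assume that $W_B$ is
  locally defined by $c$ equations in $\PP^M_B$, that $F_B$ is the
  preimage of $Z_B$ as a set, and that $W_B\to\Spec B$ is a closed
  immersion over the complement of $Z_B$.

  Let $P'$ be the henselization of $k[t]$ at the origin. Since $B$ is
  smooth over $k[t]$, the map $B\to P$ is congruent modulo $(t)^\nu$ to
  a $k[t]$-algebra map $B\to P'$, for any given $\nu\geqslant2$. Let
  $W',F',Z'$ be obtained by base change to $P'$. Then (b) holds for the
  ideal generated by the $t_i$.

  At a closed point of $W$, the $c$ equations, together with those of
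  the components of $F$ through the point, are part of a regular system
  of parameters of $\PP^M_P$. This depends only on the data modulo
  $(t)^2$. Hence $W'$ is regular of dimension $d$ and $F'$ is snc. The
  closed fibre is connected, so $W'$ is integral. Thus
  $R'=H^0(W',\cO)$ is a normal local domain which is finite over $P'$,
  and $W'\to\Spec R'$ is an isomorphism outside the preimage of $Z'$.
  Choose $d-2$ polynomials in $(t)$ which, with the ideal of $Z$,
  generate an ideal containing a power $(t)^\mu$. For $\nu>\mu$ the same
  holds for $Z'$ by Nakayama's lemma, so $\dim Z'\leqslant d-2$.

  Near the closed fibre, the $c$ equations form a regular sequence over
  each of $B$, $P$, and $P'$. Therefore
  \[
    \RG(W',\cO)\otimes^{\mathbf L}_{P'}k\;\simeq\;
    \RG(W_B,\cO)\otimes^{\mathbf L}_Bk\;\simeq\;
    \RG(W,\cO)\otimes^{\mathbf L}_Pk\;.
  \]
  The last complex has no cohomology in positive degrees. By Nakayama's
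  lemma, $H^i(W',\cO)=0$ for $i>0$.
\end{proof}

\begin{prp}
  \label{prp:vanishing}
  For all $p\geqslant0$ and $q\geqslant d-1$ one has
  \[
    H^q\big(W,\Omega^p_W(\log F)(-F)\big)=0\qquad\text{and}\qquad
    H^q_\cdh(X,\Omega^p)=0\;.
  \]
\end{prp}

\begin{proof}
  Put $\cF^p=\Omega^p_W(\log F)(-F)$. The fibres of $f$ and $f'$ have
  dimension at most $d-1$. So on quasi-coherent sheaves on $W$ or $W'$,
  the functor $H^q$ vanishes for $q\geqslant d$, and $H^{d-1}$ is right
  exact.

  We begin with the groups
  $G^{p,q}=H^q(W',\Omega^p_{W'/k}(\log F')(-F'))$, and we recall from
  \cite[\S\S13--14]{GKKP} why $G^{p,d-1}=0$. One may assume $k=\CC$. By
  Steenbrink's theorem \cite{Steenbrink}, $G^{p,q}=0$ for $p+q>d$. This
  settles $p\geqslant2$. For $p=0$ use the triangle of Du Bois complexes
  \[
    \mathrm Rf'_*\cO(-F')\longrightarrow\underline\Omega^0_{X'}
    \longrightarrow\underline\Omega^0_{Z'}\;.
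  \]
  Its middle term is $\cO_{X'}$, since rational singularities are Du
  Bois \cite{Kovacs}. If $d\geqslant3$, then the last term has no
  cohomology in degree $d-2$, as $\dim Z'\leqslant d-2$. If $d=2$, then
  $Z'$ is a point and $\cO_{X'}\to\cO_{Z'}$ is surjective. Hence
  $G^{0,d-1}=0$. The analytic versions of the $G^{p,q}$ form the first
  page of a spectral sequence which converges to zero, because the
  complex $\Omega^\bullet(\log F')(-F')$ resolves the extension by zero
  of $\CC$ from $W'\smallsetminus F'$. By the cases already treated, no
  nonzero differential enters or leaves $G^{1,d-1}$. So this group
  vanishes too.

  The sheaf $\cF'^p=\Omega^p_{W'}(\log F')(-F')$ has a finite filtration
  with quotients
  $\Omega^a_k\otimes_k\Omega^{p-a}_{W'/k}(\log F')(-F')$, so
  $H^{d-1}(W',\cF'^p)=0$. The restriction of the logarithmic
  differentials to the closed fibre depends only on the data in
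  Lemma~\pg{lem:approx}(b), because $d(\m^2\cO_W)\subseteq\m\Omega^1_W$.
  Thus $\cF^p/\m\cF^p\cong\cF'^p/\n\cF'^p$. By right exactness, the
  module $M=H^{d-1}(W,\cF^p)$ satisfies $M=\m M$.

  The sheaf $\Omega^1_W(\log F)$ is coherent modulo the image of
  $f^*\Omega^1_R$. So it is a quotient of the direct sum of a coherent
  sheaf $\mathcal G$ and a free sheaf. Hence $M$ is a quotient of a
  direct sum of copies of the modules
  $H^{d-1}(W,(\bigwedge^a\mathcal G)(-F))$ with $a\leqslant p$. These
  have finite length, since the fibres of $f$ over $U$ have dimension at
  most $d-2$. Thus a power of $\m$ kills $M$, and $M=0$.

  On regular $\QQ$-schemes, the cdh and Zariski cohomology of $\Omega^p$
  agree. Furthermore, if $F_i$ are the components of $F$, the sequence
  \[
    0\to\cF^p\to\Omega^p_W\to\bigoplus_i\Omega^p_{F_i}\to
    \bigoplus_{i<j}\Omega^p_{F_i\cap F_j}\to\cdots
  \]
  is exact. Both facts follow by Popescu's theorem from the case of
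  smooth varieties; for the first, see \cite[\S2]{CHW}. Descent for $f$
  and for the closed cover of $F$ now gives a triangle
  \[
    \RG(W,\cF^p)\longrightarrow\RG_\cdh(X,\Omega^p)\longrightarrow
    \RG_\cdh(Z,\Omega^p)\;.
  \]
  The cdh cohomological dimension of $Z$ is at most $d-2$, and the
  second assertion follows.
\end{proof}

\begin{prp}
  \label{prp:rigid}
  For every resolution $Y\to X$, the image of the pull-back
  $H^{2d-2,d-1}(X)\to H^{2d-2,d-1}(Y)=\CH_1(Y)$ is killed by $(d-2)!$.
\end{prp}

\begin{proof}
  Put $j=d-1$ and let $a\in H^{2j,j}(X)$. The group
  $H^{2j-1}_\cdh(X,\Omega^{<j})$ is built from subquotients of the
  groups $H^q_\cdh(X,\Omega^p)$ with $q\geqslant j$, so it is zero by
  Proposition~\pg{prp:vanishing}. As $X$ is affine,
  $\RG(X,L\Omega^{<j})$ lives in degrees less than $j$. Hence
  $H^{2j-1}(C_j(X))=0$, and by Theorem~\pg{thm:EM}(b) the class $a$
  lifts to $\pi_0\gr^j\K(X)$.

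  By Theorem~\pg{thm:EM}(a) the spectrum $\gr^i\K(X)$ is
  $(i-d)$-connective. Since the filtration is complete,
  $\pi_{-1}\Fil^{d}\K(X)=0$. So $a$ lifts further to an element
  $\xi\in\pi_0\Fil^j\K(X)$. The image of $\xi$ in $\K_0(R)=\ZZ$ has rank
  zero, because $j\geqslant1$, and therefore it vanishes. Now apply
  Lemma~\pg{lem:RR} to the pull-back of $\xi$ to $Y$.
\end{proof}

\section{The Minimal Model Program}
\label{sec:mmp}

A projective birational morphism of normal schemes is \emph{small} if
its exceptional locus has codimension at least two.

\begin{con}
  \label{con:mmp}
  Let $Y$ be integral and projective over $R$, and let $(Y,\Delta)$ be
  klt. Let $h\colon V_0\to Y$ be a log resolution whose exceptional
  locus is a divisor $\Phi$, and put $B=h^{-1}_*\Delta+\Phi$. Then
  \[
    K_{V_0}+B=h^*(K_Y+\Delta)+G\;,
  \]
  where $G$ is effective with support $\Phi$. For a small rational
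  $\varepsilon>0$, the pair $(V_0,B-\varepsilon G)$ is klt. For a
  $\QQ$-factorial klt pair which is projective and birational over an
  excellent $\QQ$-scheme with a dualizing complex, the relative minimal
  model program with ample scaling exists and terminates. This is due to
  Birkar, Cascini, Hacon, and McKernan \cite{BCHM} for varieties, and to
  Lyu and Murayama \cite[thm.~A]{LM} in general. We obtain a sequence
  \[
    V_0\dashrightarrow V_1\dashrightarrow\cdots\dashrightarrow V_l
    \longrightarrow Y
  \]
  of flips and divisorial contractions between $\QQ$-factorial schemes.
  A flip consists of two small morphisms with a common target. On $V_l$
  the transform of $G$ is effective, exceptional, and nef over $Y$, so
  it is zero by the negativity lemma. Thus $V_l\to Y$ is small.

  Over $Y$ one has $K+B-\varepsilon G\equiv(1-\varepsilon)(K+B)$ on
  every model. Hence all steps are $(K+B)$-negative, and the pairs
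  $(V_i,B)$ stay dlt \cite[cor.~3.44]{KM}; here we keep the letter $B$
  for its transforms. Let $g\colon V\to V'$ be one of the divisorial
  contractions. Its exceptional locus is a prime divisor
  $D=g^{-1}(g(D))_\red$, and $-D$ is $g$-ample. The contracted curves
  are $G$-negative, so $D$ has coefficient one in $B$. For small
  $\eta>0$ the pair $(V,D+(1-\eta)(B-D))$ is plt, and its log canonical
  divisor is still $g$-antiample. By \cite[prop.~5.51]{KM} and
  adjunction \cite[chap.~4]{Kollar} we conclude:
  \begin{quote}
    The scheme $D$ is normal, and there is a klt pair $(D,\Delta_D)$
    such that $-(K_D+\Delta_D)$ is ample over $g(D)$.
  \end{quote}
\end{con}

\begin{lem}
  \label{lem:divisorial}
  Let $g\colon V\to V'$ and $D$ be as above, and put $e=\dim D$. Let
  $r\geqslant0$, and assume that $A_r(D)\to A_r(\tilde D)$ has bounded
  kernel for a resolution $\tilde D\to D$. Then there is a subgroup
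  $N\subseteq H^{2e+r,e+r}(V)$, whose elements vanish on the complement
  of the fibre over $x$, such that the restriction $N\to A_r(D)$ has
  bounded cokernel.
\end{lem}

\begin{proof}
  If $D$ is horizontal, then $A_r(\tilde D)=0$ by
  Lemma~\pg{lem:regular}, and $N=0$ will do. So let $D$ be vertical.
  Then $T=g(D)$ is a projective $k$-variety of dimension $t<e$. The
  general fibres of $D\to T$ carry klt log Fano pairs, so they are
  rationally connected \cite{Zhang,HM}. Choose a smooth dense open
  subset $T^\circ\subseteq T$ over which $\tilde D$ is smooth, with
  rationally connected fibres $\tilde D_z$ that are birational to the
  fibres $D_z$. Choose $m>0$ such that $mD$ is Cartier.

  For a closed point $z\in T^\circ$, take functions $u_1,\ldots,u_t$ on
  a neighbourhood of $z$ in $V'$ which cut out the reduced point $z$ on
  $T$. On the preimage of this neighbourhood, \pg{facts}(d) gives a
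  class for each $u_i$, supported on its zero set, and a class for $mD$,
  supported on $D$. Multiply the classes of the $u_i$ with the
  $(e-t)$th power of the class of $mD$. Since $e-t\geqslant1$, the
  product is supported on $D_z$. By excision it defines a class
  $\kappa_z\in H^{2e,e}(V)$ which vanishes outside $D_z$.

  The pull-back of $\kappa_z$ to $\tilde D$ is the zero-cycle
  $c_1(\cO(mD))^{e-t}\cap[\tilde D_z]$. Its degree $\delta$ does not
  depend on $z$, and $\delta\neq0$ since $-D$ is $g$-ample. As
  $\CH_0(\tilde D_z)=\ZZ$, this cycle is equivalent to $\delta[p]$ for
  every closed point $p\in\tilde D_z$.

  Let $N$ be generated by the products $\kappa_z\cdot\alpha$ with
  $z\in T^\circ(k)$ and $\alpha\in\K^{\mathrm M}_r(k)$. The points over
  $T^\circ$ generate $\CH_0(\tilde D)$. By Lemma~\pg{lem:regular}, the
  image of $N$ in $A_r(\tilde D)$ therefore contains
  $\delta A_r(\tilde D)$. The assumption on the kernel finishes the
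  proof.
\end{proof}

\begin{prp}
  \label{prp:top}
  Let $Y$ be integral, projective over $R$, and of klt type. For every
  resolution $\tilde Y\to Y$ and every $r\geqslant0$, the kernel of
  $A_r(Y)\to A_r(\tilde Y)$ is bounded.
\end{prp}

\begin{proof}
  We use induction on $n=\dim Y$, for all $r$ at once. The case
  $n\leqslant1$ is trivial. Apply Construction~\pg{con:mmp}, and choose
  a resolution $V^\sharp$ which dominates $\tilde Y$ and all the $V_i$.
  Call a model $V$ \emph{good} if $A_r(V)\to A_r(V^\sharp)$ has bounded
  kernel. It suffices to show that $Y$ is good.

  The model $V_0$ is good: in the vertical case the map is injective by
  the projection formula, and in the horizontal case $A_r(V_0)=0$.

  If $V\to V'$ is small, then the exceptional locus and its image have
  dimension at most $n-2$. By \pg{facts}(a,b) we get
  $A_r(V')\cong A_r(V)$, so $V$ is good if and only if $V'$ is.

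  If $V\to V'$ contracts the divisor $D$, then \pg{facts}(a,b) gives an
  exact sequence
  \[
    H^{2n+r-1,n+r}(V)\longrightarrow A_{r+1}(D)\longrightarrow
    A_r(V')\longrightarrow A_r(V)\;.
  \]
  As $D$ is of klt type and of dimension $n-1$, the induction hypothesis
  and Lemma~\pg{lem:divisorial} show that the first map has bounded
  cokernel. So $V'$ is good if $V$ is. Following the sequence from $V_0$
  to $Y$, we find that $Y$ is good.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\pg{thm:A}]
  Choose $\Delta$ such that $(X,\Delta)$ is klt, and choose the
  resolution $W$ in Setup~\pg{stp} to be a log resolution of this pair.
  Apply Construction~\pg{con:mmp} with $Y=X$ and $V_0=W$, and let
  $V^\sharp$ be a resolution which dominates all the $V_i$. For a model
  $V$ between $V^\sharp$ and $X$, let $I(V)\subseteq\CH_1(R)$ be the
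  image of the composite of pull-back and push-forward,
  \[
    H^{2d-2,d-1}(V)\longrightarrow H^{2d-2,d-1}(V^\sharp)
    =\CH_1(V^\sharp)\longrightarrow\CH_1(R)\;.
  \]
  A morphism of models $V\to V'$ gives an inclusion
  $I(V')\subseteq I(V)$.

  First, $I(W)=f_*\CH_1(W)$. Indeed, $V^\sharp\to W$ is an isomorphism
  outside a closed subset of codimension two in $W$, and by
  Lemma~\pg{lem:moving}(a) the group $\CH_1(W)$ is generated by arcs
  which miss this subset.

  Suppose that $V\to V'$ is small, with exceptional locus $S$. Then
  $H^{2d-2,d-1}(S)=0$ by \pg{facts}(b). So every class on $V$ comes from
  $V'$, and $I(V)=I(V')$.

  Suppose that $V\to V'$ contracts the divisor $D$, and note that
  $H^{2d-2,d-1}(D)=A_0(D)$. By Proposition~\pg{prp:top} we may apply
  Lemma~\pg{lem:divisorial} with $r=0$. Let $c>0$ kill the cokernel of
  $N\to A_0(D)$. For every $a\in H^{2d-2,d-1}(V)$ there is a
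  $\kappa\in N$ such that $ca-\kappa$ restricts to zero on $D$. By
  \pg{facts}(a), this difference comes from $V'$. The pull-back of
  $\kappa$ to $V^\sharp$ vanishes outside the closed fibre. It is
  therefore represented by vertical curves, and these push forward to
  zero in $\CH_1(R)$. Hence $c\cdot I(V)\subseteq I(V')$.

  It follows that $I(W)/I(X)$ is bounded. As $R$ has rational
  singularities, $I(X)$ is bounded by Proposition~\pg{prp:rigid}. Thus
  $f_*\CH_1(W)$ is bounded, and $\CH_1(R)$ is finite by
  Corollary~\pg{cor:criterion}.
\end{proof}

\section{The Grothendieck Group in Dimension Three}
\label{sec:three}

In this section $k=\CC$, $d=3$, and $R$ has rational singularities. We
write $E_{ij}=E_i\cap E_j$ for $i<j$. Singular (co)homology has rational
coefficients unless others are shown. The Mayer--Vietoris spectral
sequence of $E$ induces the weight filtration on $H^*(E)$, and it
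degenerates on the second page.

\begin{lem}
  \label{lem:E}
  The following assertions hold.
  \begin{enumerate}
  \item[\textup{(a)}] For $q>0$ one has
    $H^q(W,\cO(-E))=0=H^q(E,\cO_E)$. Moreover $H^2(E_i,\cO)=0$, and
    $H^2(E)$ is pure of weight two.
  \item[\textup{(b)}] One has $\Pic(W)\cong\Pic(E)\cong H^2(E,\ZZ)$.
  \item[\textup{(c)}] The intersection map
    $\CH_1(E)\to\Hom(\Pic(W),\ZZ)$ is surjective.
  \item[\textup{(d)}] For $q=3,4$ the group $H^q(E)$ is pure of weight
    $q$, and the map
    $\bigoplus_iH_{6-q}(E_i)\to\bigoplus_jH^q(E_j)$, given by
    intersection with the divisors $E_j\subset W$, is surjective.
  \end{enumerate}
\end{lem}

\begin{proof}
  (a): Put $\cI=\cO(-E)$. As $H^1(W,\cO)=0$ and $R\to H^0(E,\cO)=\CC$ is
  onto, $H^1(W,\cI)=0$. The quotient $\cI/\cO(-F)$ is supported on the
  horizontal components of $F$, whose fibres are curves. So $H^2(W,\cI)$
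  is a quotient of $H^2(W,\cO(-F))$, which is zero by
  Proposition~\pg{prp:vanishing}. The vanishing for $\cO_E$ follows, and
  that for $\cO_{E_i}$ holds as $H^2$ is right exact. Finally,
  $H^2(E,\cO_E)$ is the zeroth Hodge graded piece of $H^2(E,\CC)$, so
  the weights $0$ and $1$ do not occur.

  (b): The exponential series gives exact sequences
  \[
    0\to H^1(W,\cI/\cI^n)\to\Pic(nE)\to\Pic(E)\to H^2(W,\cI/\cI^n)=0\;.
  \]
  The terms on the left have finite length, and their limit is
  $H^1(W,\cI)=0$. By Grothendieck's existence theorem,
  $\Pic(W)=\varprojlim\Pic(nE)\cong\Pic(E)$. The second isomorphism
  comes from (a) and the exponential sequence of $E$.

  (c): By (b), it suffices to show that algebraic curves generate
  $H_2(E,\ZZ)$. They generate each $H_2(E_i,\ZZ)$, as $H^2(E_i,\cO)=0$.
  The cokernel of $\bigoplus H_2(E_i,\ZZ)\to H_2(E,\ZZ)$ is torsion,
  because $H^2(E)$ is pure. By the Mayer--Vietoris spectral sequence, it
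  is an extension of a subgroup of the free abelian group on the triple
  points by a subgroup of $\bigoplus H_1(E_{ij},\ZZ)$. So it is also
  torsion-free.

  (d): The assertion involves only $E$ and the normal bundles of the
  $E_i$. We may therefore replace $f$ by an algebraic model of the
  morphism $f'$ in Lemma~\pg{lem:approx}. Away from the closed point it
  is semismall. By the decomposition theorem \cite{BBD}, the complex
  $\mathrm Rf'_*\QQ[3]$ is locally the direct sum of a complex supported
  at the point and of unshifted intersection complexes with supports of
  positive dimension. The stalks of the latter live in negative degrees.
  Hence $H_{6-q}(E)(-3)=H^q_E(W')\to H^q(E)$ is surjective for
  $q\geqslant3$. The source has weights $\geqslant q$ and the target has
  weights $\leqslant q$. So the target is pure, and the weight $q$ part
  of the source, which is the image of $\bigoplus H_{6-q}(E_i)$, maps
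  onto it. Finally, $H^q(E)\to\bigoplus H^q(E_j)$ is surjective for
  $q\geqslant3$, as the $E_{ij}$ are curves.
\end{proof}

\begin{lem}
  \label{lem:tree}
  The morphism $f$ induces isomorphisms
  \[
    \Coker\big(\CH_1(E)\to\CH_1(W)\big)\cong\CH_1(R)
    \quad\text{and}\quad
    \Pic(U)_\tors\cong\Pic(W\smallsetminus E)_\tors\;.
  \]
\end{lem}

\begin{proof}
  The set $Z\cap U$ is finite. At a point $y$ in it, $\cO_{X,y}$ is a
  rational surface singularity with residue field $\kappa\cong\CC((t))$.
  The reduced fibre $Y$ over $y$ is geometrically a tree of projective
  lines. The irreducible components of $Y$ are smooth, so the Galois
  group of $\kappa$ inverts no edge of the tree, and hence it fixes a
  vertex. Take this vertex as the root. Conics over finite extensions of
  $\kappa$ have rational points, so every component of $Y$ is a
  projective line over its field of constants. Every component other
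  than the root meets its parent in a point which is rational over that
  field. It follows that $\deg\colon\CH_0(Y)\to\ZZ$ is bijective.

  Consequently $f_*$ is surjective on horizontal one-cycles, and the
  cycles in its kernel are rationally equivalent to vertical ones. Every
  relation in $\CH_1(R)$ lifts to $W$ by taking strict transforms of
  surfaces. This gives the first isomorphism. The second holds because a
  line bundle of degree zero on all components of $Y$ is trivial over
  $\cO_{X,y}$; see \cite[thm.~12.1]{Lipman}.
\end{proof}

The next result replaces Theorem~\pg{thm:A} when $R$ is not of klt type.

\begin{prp}
  \label{prp:Bloch}
  If the surfaces $E_i$ satisfy Bloch's conjecture, then $\CH_1(R)$ is
  finite.
\end{prp}

\begin{proof}
  We claim that each of the following maps has bounded kernel:
  \[
    \CH_1(W)=H^{4,2}(W)\longrightarrow H^{4,2}(F)\longrightarrow
    H^{4,2}(E)\longrightarrow\bigoplus_j\CH_0(E_j)\;.
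  \]
  For the first map this follows from \pg{facts}(a,b) and
  Proposition~\pg{prp:rigid}.

  For the second map, we add the horizontal components $S$ of $F$ one at
  a time to a divisor $D\supseteq E$. Put $C=S\cap D$. Since $A_0(S)=0$,
  the map $H^{4,2}(D\cup S)\to H^{4,2}(D)$ is injective if
  $H^{3,2}(S)\to H^{3,2}(C)$ is surjective. By the proof of
  Lemma~\pg{lem:tree}, $S$ is a regular model of a projective line over
  a complete discrete valuation ring. The curve $C$ consists of its
  closed fibre and some arcs, so the dual graph of $C$ is a tree. Hence
  the constant classes in the groups $H^{2,2}(C_a)$ of the components
  map onto the sum of the groups $\K_2(\CC)$ at the nodes, and descent
  gives $H^{3,2}(C)\cong\bigoplus A_1(C_a)$. By Lemma~\pg{lem:regular},
  this group is generated by products $[p]\cdot\alpha$, where $p$ is a
  general point of a vertical $C_a$ and $\alpha\in\CC^*$. Such a product
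  lifts to $[\gamma]\cdot\alpha$, where $\gamma\subset S$ is an arc
  which meets $C$ transversally at $p$.

  For the third map, use the Mayer--Vietoris spectral sequence in
  motivic cohomology. Together with Lemma~\pg{lem:regular}, it shows
  that the kernel is an extension of quotients of the groups
  \[
    H^2(\mathcal D,\ZZ)\otimes\K_2(\CC)\qquad\text{and}\qquad
    \Coker\Big(\bigoplus\Pic(E_i)\to\bigoplus\Pic(E_{ij})\Big)
    \otimes\CC^*,
  \]
  where $\mathcal D$ is the dual complex of $E$. The group
  $H^2(\mathcal D,\ZZ)$ is finite, as $H^2(E)$ has no weight $0$. The
  map of Picard groups is surjective on $\Pic^0$, as $H^2(E)$ has no
  weight $1$. On N\'eron--Severi groups it has finite cokernel, as
  $H^3(E)$ has no weight $2$ and $H^2(E_i)$ is algebraic. This proves
  the claim.

  Now consider the composite
  $\bigoplus_i\Pic(E_i)\to\CH_1(W)\to\bigoplus_j\CH_0(E_j)$. By
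  Lemma~\pg{lem:E}(d) with $q=3$, it induces a surjection
  $\bigoplus\Pic^0(E_i)\to\bigoplus\Alb(E_j)$. By Bloch's conjecture,
  its image thus contains all cycles which have degree zero on each
  $E_j$. By the case $q=4$, its cokernel is finite. In view of the
  claim, $\CH_1(W)$ is bounded modulo vertical cycles. Now apply
  Corollary~\pg{cor:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\pg{thm:B}]
  The group $\CH_1(R)$ is finite by Theorem~\pg{thm:A} or
  Proposition~\pg{prp:Bloch}. The group $\Cl(R)$ is a quotient of
  $\Pic(W)$, which is finitely generated by Lemma~\pg{lem:E}(b).

  Consider the spectral sequence for the filtration of $\mod R$ by
  dimension of support. The terms that contribute to $\K_0$ are $\ZZ$,
  $\Cl(R)$, $\CH_1(R)$, and $\CH_0(R)$. The last one is zero, since the
  normalization of an arc is $\CC[[t]]$. The only possible differential
  into the others is a map $R^*\to\CH_1(R)$. It vanishes because every
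  unit defines an element of $\K_1(\mod R)$. This proves the exactness
  of the sequence, and finite generation follows.

  Put $\Lambda=\bigoplus\ZZ E_i$, and let $Q$ be the cokernel of
  $\deg\colon\CH_1(E)\to\Hom(\Lambda,\ZZ)$. By
  Lemmas~\pg{lem:moving}(b) and \pg{lem:tree} there is a surjection
  $\CH_1(R)\to Q$ which is bijective modulo every $n$. Its source is
  finite, so it is an isomorphism. By Lemma~\pg{lem:E}(c), the group $Q$
  is the cokernel of $\Hom(\Pic(W),\ZZ)\to\Hom(\Lambda,\ZZ)$. The units
  on $W\smallsetminus E$ are those of $R$, so the sequence
  \[
    0\longrightarrow\Lambda\longrightarrow\Pic(W)\longrightarrow
    \Pic(W\smallsetminus E)\longrightarrow0
  \]
  is exact. Dualizing it, we get
  \[
    Q\cong\Ker\big(\Ext^1(\Pic(W\smallsetminus E),\ZZ)\to
    \Ext^1(\Pic(W),\ZZ)\big)\;.
  \]
  By Lemma~\pg{lem:tree}, this is the dual of
  $\Pic(U)_\tors/\Pic(W)_\tors$.

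  Finally, let $R$ be of klt type. An element of order $n$ in $\Pic(W)$
  defines a connected \'etale cover $\tilde W\to W$ of degree $n$. The
  normal local ring $H^0(\tilde W,\cO)$ is finite over $R$ and \'etale
  in codimension one, so it is of klt type. Hence Lemma~\pg{lem:E}(a)
  applies also to the preimage $\tilde E$ of $E$, and
  $1=\chi(\cO_{\tilde E})=n\chi(\cO_E)=n$.
\end{proof}

\begin{proof}[Proof of Corollary~\pg{cor:Steele}]
  (a): Gorenstein rational singularities are canonical, so $R$ is of klt
  type. By Grothendieck's purity theorem for complete intersections
  \cite[X, thm.~3.4]{SGA2}, the scheme $U$ is simply connected. Hence
  $\Pic(U)$ is torsion-free, and Theorem~\pg{thm:B} gives the first
  isomorphism. The second follows, as
  $\K_0(\Dsg(X))=\K_0(\mod R)/\ZZ[R]$.

  (b): Let $R_y$ be the completed local rings at the singular points.
  The functor $\Dsg(Y)\to\bigoplus\Dsg(\Spec R_y)$ is an equivalence up
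  to direct summands \cite{Orlov}, so it is injective on $\K_0$ by
  \cite[cor.~2.3]{Thomason}. By (a), the class of a coherent sheaf on
  $Y$ is thus determined by the images of its first Chern class in the
  groups $\Cl(R_y)$. These images are torsion, as $Y$ is
  $\QQ$-factorial. But $\Cl(R_y)$ is the Picard group of the punctured
  spectrum, which we saw to be torsion-free.
\end{proof}

\section{The Higher K-groups in Dimension Three}
\label{sec:higher}

In this section $R$ is as in Theorem~\pg{thm:C}. By Artin
\cite[thm.~3.8]{Artin}, it is the completion of the local ring $R_0$ of
a variety $X_0$ at an isolated singularity $x$. We take $W$ to be the
base change of $W_0$, so that $F=E$.

\begin{lem}
  \label{lem:KH}
  One has $\KH_{-1}(R)=0$ and $\KH_0(R)=\ZZ$, and the sequence for
  $\KH_1(R)$ in Theorem~\pg{thm:C} is exact.
\end{lem}

\begin{proof}
  As $Z$ is a point, the triangle at the end of the proof of
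  Proposition~\pg{prp:vanishing} gives
  $H^q_\cdh(X,\Omega^p)=H^q(W,\cF^p)$ for $q>0$. With
  Lemma~\pg{lem:E}(a) it also gives $\RG_\cdh(X,\cO)=R$, that is,
  $C_1(X)=0$. By Theorem~\pg{thm:EM}(b), the $n$th homotopy group of the
  cofibre of $\K(R)\to\KH(R)$ is computed from the groups
  $H^{2j-1-n}(C_j(X))$; it is their direct sum, by the Hodge
  decomposition of cyclic homology. Proposition~\pg{prp:vanishing} shows
  that for $n\leqslant1$ the only one which can be nonzero is
  $H^2(C_2(X))=H^1(W,\cF^1)$, in degree $n=1$.

  The groups $\K_0(R)=\ZZ$ and $\K_1(R)=R^*$ inject into the $\K$-groups
  of the fraction field, and hence into $\KH_*(R)$. As $R$ is henselian,
  $\K_{-1}(R)=0$ by \cite[thm.~3.7]{Drinfeld}. So it remains only to
  identify $H^1(W,\cF^1)$. The map $R_0\to R$ is regular. Hence
  $\Omega=\Omega^1_{R/R_0}$ is flat, and the sequence
  \[
    0\longrightarrow\Omega^1_{W_0}(\log E)(-E)\otimes_{R_0}R
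    \longrightarrow\cF^1\longrightarrow\Omega\otimes_R\cO_W(-E)
    \longrightarrow0
  \]
  is exact. Since $\cO(-E)$ has no higher cohomology, $H^1$ of the first
  term is the module of finite length
  $H^1(W_0,\Omega^1_{W_0/\CC}(\log E)(-E))$, and the last term has
  $H^1=0$ and $H^0=\Omega\otimes\m$. As $\Omega=\m\Omega$, the
  connecting map is zero.
\end{proof}

\begin{lem}
  \label{lem:link}
  The graded $\K_*(\CC)_\QQ$-module $\KH_*(X\text{ on }x)_\QQ$ is free,
  with $\rho$ generators in degree $-1$ and $\rho+1$ generators in
  degree $0$.
\end{lem}

\begin{proof}
  By excision \cite[thm.~7.1]{TT} we may replace $X$ by $X_0$. We work
  with rational motives \cite{CD19} and their Betti realization, which
  respects the six operations \cite{Ayoub}. Let $i$ and $j$ be the
  inclusions of $x$ and of its complement, and put $L=i^*j_*\QQ$. This
  is an algebra in motives over $\CC$, and its realization is the
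  cohomology of the link, a closed oriented $5$-manifold. There is a
  triangle
  \[
    M(E)(-3)[-6]\longrightarrow M(E)^\vee\longrightarrow L\;,
  \]
  whose boundary map yields a trace $L\to\QQ(-3)[-5]$. On realizations
  the first map is surjective in degrees $\geqslant3$, by the proof of
  Lemma~\pg{lem:E}(d), and dually it is injective in degrees
  $\leqslant3$. So Lemma~\pg{lem:E}(a,b) gives $H^1(L)=0$ and
  $H^2(L)=(\Pic(E)/\Lambda)_\QQ=\Cl(R)_\QQ$.

  The surfaces $E_i$ satisfy Bloch's conjecture; in the klt case this is
  clear, since they are uniruled \cite{HM}. So their transcendental
  motives vanish \cite{KMP}, and $L$ lies in the thick subcategory
  generated by Tate twists of motives of abelian varieties. On this
  subcategory the realization is conservative, by Wildeshaus
  \cite[thm.~1.12]{Wildeshaus}.

  The unit and the Chern classes of $\rho$ suitable line bundles on $E$
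  define a map
  \[
    P=\QQ\oplus\QQ(-1)[-2]^{\rho}\longrightarrow L\;,
  \]
  which is bijective on cohomology in degrees $\leqslant2$.
  Multiplication and the trace give a map $L\to P'=P^\vee(-3)[-5]$,
  which is bijective in degrees $\geqslant3$ by Poincar\'e duality. The
  composite is zero, as motivic cohomology vanishes in negative weights.
  By conservativity, $P'$ is the cone of $P\to L$. The boundary map
  $P'\to P[1]$ has its components in groups $H^{2q,q}(\Spec\CC)$ with
  $q>0$, so it is zero. Thus $L\cong P\oplus P'$, and the triangle
  $i^!\QQ\to\QQ\to L$ gives
  \[
    i^!\QQ\cong\QQ(-1)[-3]^\rho\oplus\QQ(-2)[-4]^\rho\oplus\QQ(-3)[-6]\;.
  \]
  Rational homotopy $\K$-theory is represented by
  $\bigoplus_q\QQ(q)[2q]$, see \cite{Cisinski} and \cite[\S14]{CD19},
  and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\pg{thm:C}]
  By Lemma~\pg{lem:KH}, only the decomposition remains to be proved. We
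  use rational coefficients. The $\K_*(\CC)$-linear map
  $\KH_*(X\text{ on }x)\to\KH_*(R)$ sends the generators in
  Lemma~\pg{lem:link} to $\KH_{-1}(R)$ and to classes of rank zero in
  $\KH_0(R)$. So it is zero by Lemma~\pg{lem:KH}. Hence
  $\KH_*(R)\to\K_*(U)$ is injective, and its cokernel $M$ is free on
  $\rho$ generators in degree $0$ and $\rho+1$ generators in degree $1$.

  The transfer $\K_*(\CC)\to\K_*(\mod R)$ is zero, since it factors
  through the zero transfer to the normalization $\CC[[t]]$ of an arc.
  Localization therefore gives an exact sequence
  \[
    0\longrightarrow\K_*(\mod R)\longrightarrow\K_*(U)\longrightarrow
    \K_{*-1}(\CC)\longrightarrow0\;.
  \]
  So the Cartan map is injective, and its cokernel is the kernel of a
  surjection $M\to\K_{*-1}(\CC)$. This surjection kills the generators
  of degree $0$ and, after a change of basis, all but one of those of
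  degree $1$. Its kernel is thus free on $\rho$ generators in each of
  the degrees $0$ and $1$. In particular the Cartan map splits.
\end{proof}

\section{Examples}
\label{sec:examples}

All examples are over $\CC$.

\begin{exa}
  Let $R$ be a terminal threefold singularity of index $r$. Its index
  one cover is a hypersurface, so $\pi_1(U)=\ZZ/r$ and
  $\Cl(R)_\tors=\Pic(U)_\tors\cong\ZZ/r$. By Theorem~\pg{thm:B}, one has
  $\CH_1(R)\cong\ZZ/r$, and the torsion subgroup of $\K_0(\mod R)$ has
  order $r^2$. For the ring $\CC[[u,v,w]]^{\pm1}$ of finite
  Cohen--Macaulay type, this agrees with the value
  $\ZZ[\sigma]/(\sigma^2-1,(1-\sigma)^3)\cong\ZZ\oplus\ZZ/4$ that one
  gets from the representation ring.
\end{exa}

\begin{exa}
  Let $R$ be as in Theorem~\pg{thm:C} and of finite Cohen--Macaulay
  type. By \cite[thm.~13.7]{Yoshino}, the group $\K_0(\mod R)$ is the
  cokernel of the Auslander--Reiten homomorphism
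  $\Upsilon\colon\ZZ^t\to\ZZ^{t+1}$, so $\Ker\Upsilon$ has rank $\rho$.
  The injectivity hypothesis in \cite{Holm} thus holds precisely when
  $\KH_*(R)_\QQ\to\K_*(\mod R)_\QQ$ is bijective. It fails for the node
  $\CC[[u,v,w,z]]/(uv-wz)$, where $\rho=1$. Here Theorem~\pg{thm:C}
  gives the extra summand $(\CC^*\oplus\ZZ)_\QQ$ in
  $\K_1(\mod R)_\QQ$.
\end{exa}

\begin{exa}
  Let $R$ be the completed cone over a smooth projectively normal
  variety $S$ with hyperplane class $h$. By Kurano
  \cite[thm.~1.3]{Kurano} and Kamoi and Kurano \cite{KK}, the group
  $\CH_*(S)_\QQ/h\CH_*(S)_\QQ$ embeds in $\K_0(\mod R)_\QQ$.

  If $S$ is a plane cubic, then $R$ is log canonical and $\CH_1(R)$ is
  uncountable. So Theorem~\pg{thm:A} does not extend to log canonical
  singularities.

  If $S$ is a cubic threefold, then $R$ is klt of dimension four, and
  the intermediate Jacobian of $S$ makes $\K_0(\mod R)$ uncountable. So
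  Theorem~\pg{thm:A} does not extend to two-cycles, and the finite
  generation in Theorem~\pg{thm:B} does not extend to dimension four.

  If $S$ is a surface with $p_g=q=0$ and $h$ is sufficiently ample, then
  $R$ has rational singularities. Finite generation of $\K_0(\mod R)$
  forces $\CH_0(S)_\QQ$ to be countable, and this implies Bloch's
  conjecture for $S$. So the case of general rational singularities in
  Theorem~\pg{thm:B} contains Bloch's conjecture for all such surfaces.
\end{exa}

\end{document}
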